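\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fS}{\mathfrak{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Moments of sums of two prime squares]{Moments of sums of two prime
squares: a short proof by the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_2(n)$ count the representations of $n$ as a sum of two squares of
primes. Building on work of Sabuncu, Gou proved that
$\sum_{n\le x}r_2(n)^k\asymp_k x(\log x)^{2^{k-1}-2k-1}$ for every integer
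$k\ge4$. We give a short proof of both bounds in which the only analytic tools
are the large sieve and the estimates of Chebyshev and Mertens. It needs neither
friable integers nor the Bombieri--Vinogradov theorem, and it remains valid when
the primes are restricted to any subset of positive lower relative density.
\end{abstract}

\maketitle

\section{Introduction}

The moments of a representation function measure how unevenly the
representations are shared among the integers. For sums of two squares they can
be computed by multiplicative methods. These methods no longer apply directly
once the two squares are required to be squares of primes.

Write $\mathcal P$ for the set of primes, and put
\[
 r_0(n)=\#\{(a,b)\in\Z^2: a^2+b^2=n,\ a\ge0,\ b>0\}
\]
and
\[
 r_2(n)=\#\{(p,q)\in\mathcal P^2:p^2+q^2=n\}.
\]
The sum $\sum_{n\le x}r_0(n)^k$ has order $x(\log x)^{2^{k-1}-1}$; see Blomer
and Granville \cite{BG} for asymptotic formulae covering general binary
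quadratic forms.

The second and third moments of $r_2$ are dominated by diagonal solutions. For
the second moment this was shown by Erd\H{o}s \cite{Er}, whose error term was
improved by Rieger \cite{Ri}, and for the third by Blomer and Br\"udern
\cite{BB}. From the fourth moment on, the off-diagonal solutions take over.
Sabuncu \cite{Sa} proved the sharp upper bound for $k\ge5$, came within a factor
$\log\log\log x$ of it for $k=4$, and derived matching lower bounds from a
conjecture of Green--Tao type. Gou \cite{Gou} removed both the extra factor and
the conjecture. The purpose of this paper is to give a simpler proof of Gou's
theorem.

\begin{thm}\label{thm:main}
Let $k\ge4$ be an integer. For all sufficiently large $x$,
\[
 \sum_{n\le x}r_2(n)^k\asymp_k x(\log x)^{2^{k-1}-2k-1}.
\]
\end{thm}

As in \cite{Gou}, the upper bound comes from an estimate for factorial moments
that also holds for $k=2,3$. We therefore recover Gou's form of the third moment
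as well.

\begin{cor}\label{cor:third}
For $x\ge2$,
\[
 \sum_{n\le x}r_2(n)^3=\frac{4\pi x}{(\log x)^2}
 +O\Bigl(\frac{x}{(\log x)^3}\Bigr).
\]
\end{cor}

We now describe what is different in our proof. The upper bounds of
\cite{Sa,Gou} come from sieving in a Gaussian prime above the largest prime
factor of $n$. That factor may be small, so three ranges have to be treated.
They require Henriot's form of the Nair--Tenenbaum bound \cite{He} and, in
\cite{Gou}, the Tenenbaum--Wu theorem on friable integers \cite{TW}. We instead
write $k$ representations of $n$ in terms of $2^{k-1}$ Gaussian integers and
sieve in the largest of these, which need not be prime. It always exceeds a
fixed power of $n$, so there is only one range. The other variables are then
summed freely, and averaging the singular series comes down to counting the
zeros of a polynomial modulo a prime.

For the lower bound we keep Gou's reduction to a mixed moment. Gou evaluates the
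resulting congruence sums by a weighted Bombieri--Vinogradov theorem and the
Selberg--Delange method. We observe that no asymptotic formula is needed. If the
moduli have no prime factor below a large constant, then a single large sieve
inequality shows that the non-principal characters cancel at most half of the
main term.

Several other ingredients come from earlier work. Blomer and Br\"udern \cite{BB}
treated three representations through equations in several Gaussian variables.
The use of factorial moments and of $2k$ linear forms follows Sabuncu \cite{Sa}.
Splitting a tuple into its common factors and sieving in the largest one is the
method applied to the shifted-prime divisor function by Fan and Pomerance
\cite{FP} and by Gabdullin \cite{Ga}. A reduction to prime divisors like
\eqref{eq:linear} below appears in work of Radomskii \cite[Theorem~1.1]{Ra}.
Granville, Sabuncu and Sedunova \cite{GSS} use the character expansion
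\eqref{eq:char} in a related lower bound.

Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to a bound for a mixed
moment and a bound for a factorial moment. Section~\ref{sec:sieve} states the
two forms of the large sieve that we quote, and Section~\ref{sec:gauss} contains
the lemmas on Gaussian integers. The upper bound is proved in
Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{Strategy and First Reductions}\label{sec:strategy}

From now on $k\ge2$ is fixed, $x$ is large, and
\[
 h:=2^{k-1}.
\]
The letters $p,q,\ell$ denote primes, and implied constants may depend on $k$.
We use without comment Chebyshev's bound $\pi(y)\asymp y/\log y$ and Mertens'
estimates for $y\ge2$,
\[
 \sum_{\ell\le y}\frac{\log\ell}{\ell}\ll\log y,\qquad
 \sum_{\ell\le y}\frac1\ell=\log\log y+O(1),\qquad
 \sum_{\substack{\ell\le y\\ \ell\equiv1\ (4)}}\frac1\ell
 =\frac{\log\log y}{2}+O(1).
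\]

\subsection{The Lower Bound}
Following \cite{Gou}, we consider a mixed moment.

\begin{prop}\label{prop:mixed}
We have
\[
 \mathcal M_k(x):=\sum_{n\le x}r_2(n)r_0(n)^{k-1}\gg x(\log x)^{h-3}.
\]
\end{prop}

We also need the classical bound
\begin{equation}\label{eq:r0}
 \sum_{n\le x}r_0(n)^k\ll x(\log x)^{h-1},
\end{equation}
which is reproved in Section~\ref{sec:gauss}. Granting these two estimates,
H\"older's inequality gives
\[
 \sum_{n\le x}r_2(n)^k\ge
 \frac{\mathcal M_k(x)^k}{\bigl(\sum_{n\le x}r_0(n)^k\bigr)^{k-1}}
 \gg x(\log x)^{k(h-3)-(k-1)(h-1)}=x(\log x)^{h-2k-1}.
\]
This is the lower bound in Theorem~\ref{thm:main}.

\subsection{The Upper Bound}
For $n\le x$, let
\[
 R(n):=\#\{(p,q)\in\mathcal P^2: x^{1/4}<p<q,\ p^2+q^2=n\}.
\]
Only $O(x^{3/4})$ pairs with $p^2+q^2\le x$ have $p=q$ or
$\min(p,q)\le x^{1/4}$. Hence $r_2(n)=2R(n)$ for all but $O(x^{3/4})$ integers
$n\le x$. Since $2R(n)\le r_2(n)\le r_0(n)\ll_\varepsilon n^\varepsilon$, it
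follows that for each fixed $j\ge1$,
\begin{equation}\label{eq:reduce}
 \sum_{n\le x}r_2(n)^j=2^j\sum_{n\le x}R(n)^j+O_j(x^{4/5}).
\end{equation}

\begin{prop}\label{prop:factorial}
We have
\[
 \mathcal S_k(x):=\sum_{n\le x}R(n)(R(n)-1)\cdots(R(n)-k+1)
 \ll x(\log x)^{h-2k-1}.
\]
\end{prop}

Every integer $R\ge0$ satisfies $R^k\ll R+R(R-1)\cdots(R-k+1)$. Moreover
$\sum_{n\le x}R(n)\le\pi(\sqrt x)^2\ll x(\log x)^{-2}$, while $h-2k-1\ge-1$ for
$k\ge4$. So \eqref{eq:reduce} and Proposition~\ref{prop:factorial} give the
upper bound in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:third} assuming
Proposition~\ref{prop:factorial}]
We have $R^3=R+3R(R-1)+R(R-1)(R-2)$, and $h-2k-1=-3$ for $k=2,3$. Thus
\eqref{eq:reduce} gives
\[
 \sum_{n\le x}r_2(n)^3=4\sum_{n\le x}r_2(n)+O\bigl(x(\log x)^{-3}\bigr).
\]
The prime number theorem, which is used only here, shows by partial summation
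that $\sum_{p^2+q^2\le x}\log p\log q=\pi x/4+O(x/\log x)$. Replacing each
weight by $(\log\sqrt x)^2$ costs $O(x/\log x)$, because
$\sum_{p\le y}\log(y/p)\ll y/\log y$. Hence
$\sum_{n\le x}r_2(n)=\pi x(\log x)^{-2}+O(x(\log x)^{-3})$, and the corollary
follows.
\end{proof}

\section{Some Lemmas from Sieve Theory}\label{sec:sieve}

We quote two classical forms of the large sieve. The implied constants in both
are absolute. The first is the arithmetic large sieve in two dimensions; see
\cite{Gal} or \cite[\S12.1]{Se}.

\begin{lem}\label{lem:LS}
Let $1\le Q\le\sqrt X$ and $\mathcal B\subset\Z^2\cap[-X,X]^2$. Suppose that for
each prime $\ell\le Q$ the reduction of $\mathcal B$ modulo $\ell$ omits at
least $\theta_\ell\ell^2$ points of $\F_\ell^2$, where $0\le\theta_\ell<1$. Then
\[
 \#\mathcal B\ll X^2\Bigl(\sum_{m\le Q}\mu^2(m)\prod_{\ell\mid m}
 \frac{\theta_\ell}{1-\theta_\ell}\Bigr)^{-1}.
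\]
\end{lem}

The second is a special case of an inequality of Bombieri and Davenport; see
\cite[Th\'eor\`eme~8]{Bo}.

\begin{lem}\label{lem:BD}
Let $1\le Q\le P$, and let $\mathcal A$ be any set of primes in $(Q,P]$. Then
\[
 \sum_{f\le Q}\log\frac Qf
 \sum_{\substack{\chi\bmod f\\ \chi\ \mathrm{primitive}}}
 \Bigl|\sum_{p\in\mathcal A}\chi(p)\Bigr|^2\ll(P+Q^2)\,\#\mathcal A .
\]
\end{lem}

The following standard estimate serves for both the upper and the lower bound.

\begin{lem}\label{lem:euler}
Let $B\ge1$, and let $\lambda$ be a multiplicative function supported on the
squarefree integers, with $0\le\lambda(\ell)\le B/\ell$ for all primes $\ell$.
Then, for $M\ge2$,
\[
 \sum_{m\le M}\lambda(m)\gg_B\exp\Bigl(\sum_{\ell\le M}\lambda(\ell)\Bigr).
\]
\end{lem}

\begin{proof}
Put $W=\prod_{\ell\le M^\eta}\ell$ and
$E=\sum_{m\mid W}\lambda(m)=\prod_{\ell\le M^\eta}(1+\lambda(\ell))$. If
$\eta=\eta(B)\in(0,1)$ is small enough, then
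\[
 \sum_{m\mid W}\lambda(m)\log m\le E\sum_{\ell\le M^\eta}\lambda(\ell)\log\ell
 \le\tfrac12E\log M .
\]
The divisors $m>M$ therefore contribute at most $E/2$ to $E$, and so
$\sum_{m\le M}\lambda(m)\ge E/2$. Finally,
$\log E=\sum_{\ell\le M}\lambda(\ell)+O_B(1)$.
\end{proof}

\section{Auxiliary Estimates over the Gaussian Integers}\label{sec:gauss}

We begin by describing $k$ representations of the same integer.

\begin{lem}\label{lem:factor}
Let $z_1,\dots,z_k\in\Z[i]$ satisfy $|z_1|=\dots=|z_k|>0$. Then there are
$v_1,\dots,v_h\in\Z[i]$ with $0<|v_1|\le\dots\le|v_h|$ such that
\begin{equation}\label{eq:factor}
 z_j=u_j\,v_1^*\cdots v_h^*\qquad(1\le j\le k).
\end{equation}
Here $u_j$ is a unit, and each $v_g^*$ stands for $v_g$ or $\overline{v_g}$, the
choice depending on $j$ and $g$.
\end{lem}

\begin{proof}
Write $z_1$ as a unit times a product $\varpi_1\cdots\varpi_t$ of Gaussian
primes. Let $j\ge2$. Since $\varpi_1$ divides
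$z_1\overline{z_1}=z_j\overline{z_j}$, either $\varpi_1$ or
$\overline{\varpi_1}$ divides $z_j$. Cancel this factor from $z_j$ and
$\varpi_1$ from $z_1$. The quotients again have equal modulus, so by repeating
this step we write $z_j$ as a unit times $\varpi_1^*\cdots\varpi_t^*$. Now sort
the $t$ factors according to the set of $j\in\{2,\dots,k\}$ for which they were
conjugated. There are $h$ classes, some perhaps empty. Take $v_1,\dots,v_h$ to
be the products over the classes, arranged by size.
\end{proof}

We call the choice of units and conjugations in \eqref{eq:factor} its
\emph{shape}. There are $O(1)$ shapes, and the shape together with
$v_1,\dots,v_h$ determines $z_1,\dots,z_k$. We write
\[
 \bv=(v_1,\dots,v_{h-1}),\qquad N(\bv)=|v_1\cdots v_{h-1}|^2,
\]
and sums over $\bv$ are always restricted to $0<|v_g|\le x$ for all $g<h$.

A disc of radius $U\ge\ell$ contains $O(U^2/\ell^2)$ Gaussian integers from a
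given class $c$ modulo $\ell$, and a disc of radius $U\ge1$ contains $O(U^2)$ in
all. A dyadic decomposition therefore gives, for $y\ge2$,
\begin{equation}\label{eq:harm}
 \sum_{0<|v|\le y}\frac1{|v|^2}\ll\log y,\qquad
 \sum_{\substack{\ell<|v|\le y\\ v\equiv c\ (\ell)}}\frac1{|v|^2}
 \ll\frac{\log y}{\ell^2}.
\end{equation}
In particular, Lemma~\ref{lem:factor} yields
\[
 \sum_{n\le x}r_0(n)^k\ll\sum_{\bv}\#\{v_h:0<|v_h|^2\le x/N(\bv)\}
 \ll\sum_{\bv}\frac{x}{N(\bv)}\ll x(\log x)^{h-1},
\]
which is \eqref{eq:r0}.

The sieve will introduce into the last sum a factor of the form
\[
 \fS(D):=\prod_{\ell\mid D}\Bigl(1+\frac{2k}{\ell}\Bigr)\qquad(D\ne0).
\]
The next lemma shows that this factor is bounded on average.

\begin{lem}\label{lem:average}
Let $F$ be a polynomial with integer coefficients in the real and imaginary
parts of $v_1,\dots,v_{h-1}$. Then
\[
 \sum_{\bv:\,F(\bv)\ne0}\frac{\fS(F(\bv))}{N(\bv)}\ll_F(\log x)^{h-1}.
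\]
\end{lem}

\begin{proof}
We may assume that $F$ is not the zero polynomial. Put $L=\log x$ and $t=h-1$.
Telescoping the product gives
\begin{equation}\label{eq:linear}
 \fS(D)=1+\sum_{\ell\mid D}\frac{2k}{\ell}
 \prod_{\substack{p\mid D\\ p<\ell}}\Bigl(1+\frac{2k}{p}\Bigr)
 \ll1+\sum_{\ell\mid D}\frac{(\log\ell)^{2k}}{\ell}
 \ll1+\sum_{\ell\mid D}\ell^{-3/4}.
\end{equation}
A non-zero value $D=F(\bv)$ has $O_F(L)$ prime factors, so those exceeding $L^2$
contribute $O_F(1)$ to \eqref{eq:linear}. By \eqref{eq:harm}, the sum in the
lemma is therefore
\[
 \ll_F L^t+\sum_{\ell\le L^2}\ell^{-3/4}H_\ell,\qquad\text{where}\quad
 H_\ell:=\sum_{\bv:\ \ell\mid F(\bv)}\frac1{N(\bv)}.
\]

The tuples with some $|v_g|\le\ell$ contribute $O(L^{t-1}\log\ell)$ to $H_\ell$,
by the first bound in \eqref{eq:harm}. For the others, recall that a non-zero
polynomial of degree $d$ in $2t$ variables over $\F_\ell$ has at most
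$d\ell^{2t-1}$ zeros \cite[Theorem~6.13]{LN}. Only finitely many primes divide
all the coefficients of $F$. So for every $\ell$, the condition
$\ell\mid F(\bv)$ confines $\bv$ to $O_F(\ell^{2t-1})$ classes modulo $\ell$.
Each class contributes $O((L/\ell^2)^t)$, by the second bound in
\eqref{eq:harm}. Hence $H_\ell\ll_F L^{t-1}\log\ell+L^t/\ell$, and
\[
 \sum_{\ell\le L^2}\ell^{-3/4}H_\ell\ll_F L^{t-1/2}\log L+L^t\ll L^t.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the Upper Bound}\label{sec:upper}

It remains to prove Proposition~\ref{prop:factorial}. The sum $\mathcal S_k(x)$
counts the tuples of distinct Gaussian integers $z_j=p_j+iq_j$, $1\le j\le k$,
that have a common norm $n\le x$ and satisfy $x^{1/4}<p_j<q_j$. The $2k$ primes
$p_j,q_j$ are distinct, since either prime in a representation of $n$ determines
the other. Apply Lemma~\ref{lem:factor} to each tuple. It suffices to count the
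tuples of one fixed shape.

Write $v_h=r+is$. Since $|v_h|^{2h}\ge n>x^{1/2}$, every $\bv$ that occurs
satisfies
\begin{equation}\label{eq:large}
 X:=\sqrt{x/N(\bv)}\ \ge\ |v_h|\ >\ Q^2,\qquad\text{where }Q:=x^{1/(8h)}.
\end{equation}
By \eqref{eq:factor} we have $z_j=a_j(r\pm is)$, where
$a_j=u_jv_1^*\cdots v_{h-1}^*$ has norm $N(\bv)$. Our $2k$ primes are therefore
the values of linear forms
\[
 b_\alpha r+c_\alpha s,\qquad b_\alpha^2+c_\alpha^2=N(\bv)
 \qquad(1\le\alpha\le2k).
\]
Here $b_\alpha$ and $c_\alpha$ are integer polynomials in the real and imaginary
parts of $\bv$, and these polynomials depend only on the shape. The same is true
of
\[
 F(\bv):=\prod_{1\le\alpha<\beta\le2k}(b_\alpha c_\beta-b_\beta c_\alpha).
\]
If $F(\bv)=0$, then two of the vectors $(b_\alpha,c_\alpha)$ are parallel. They
have the same length, so they agree up to sign, and two of the primes coincide.
Hence $F(\bv)\ne0$ for every $\bv$ that occurs.

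Fix such a $\bv$, and let $\mathcal B\subset[-X,X]^2$ be the set of pairs
$(r,s)$ that occur with it. If $\ell\le Q$ and $\ell\nmid F(\bv)$, then the
forms define $2k$ distinct lines through the origin of $\F_\ell^2$. On
$\mathcal B$ the forms take prime values greater than $x^{1/4}>\ell$, so
$\mathcal B$ omits the $2k(\ell-1)$ non-zero points of these lines. By
\eqref{eq:large}, we may apply Lemma~\ref{lem:LS} with
\[
 \theta_\ell=\frac{2k(\ell-1)}{\ell^2}\quad\text{if }\ell\nmid F(\bv),
 \qquad \theta_\ell=0\quad\text{if }\ell\mid F(\bv).
\]
Note that $\theta_\ell<1$, because the origin was not counted. Using
$\theta_\ell/(1-\theta_\ell)\ge\theta_\ell$, and then Lemma~\ref{lem:euler} with
$\lambda(\ell)=\theta_\ell$ and $B=2k$, we obtain
\[
 \#\mathcal B\ll X^2\exp\Bigl(-\sum_{\ell\le Q}\theta_\ell\Bigr)
 \ll\frac{x}{(\log x)^{2k}}\cdot\frac{\fS(F(\bv))}{N(\bv)}.
\]
Summing over $\bv$ by Lemma~\ref{lem:average}, and then over the $O(1)$ shapes,
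gives $\mathcal S_k(x)\ll x(\log x)^{h-2k-1}$. \qed

\section{Proof of Theorem~\ref{thm:main}: the Lower Bound}\label{sec:lower}

We now prove Proposition~\ref{prop:mixed}. Let $P=\sqrt{x/2}$ and $M=P^{1/4}$.
Let $\mathcal A$ be the set of primes in $(\sqrt P,P]$, so that
$\Pi:=\#\mathcal A\gg P/\log P$. Put
\[
 S(\chi)=\sum_{p\in\mathcal A}\chi(p),\qquad
 T(f)=\sum_{\substack{\chi\bmod f\\ \chi\ \mathrm{primitive}}}|S(\chi)|^2 .
\]
Lemma~\ref{lem:BD} with $Q=\sqrt P$ gives $\sum_{f\le M}T(f)\ll P\Pi/\log P$.
Hence there is an absolute constant $C\ge1$ such that
\begin{equation}\label{eq:T}
 \sum_{1<f\le M}T(f)\le C\,\Pi^2 .
\end{equation}

Let $\mathcal D$ be the set of squarefree integers whose prime factors are all
congruent to $1$ modulo $4$ and greater than $4Ch$. Define the multiplicative
function
\[
 \lambda(m)=\frac{(2h-2)^{\omega(m)}}{\varphi(m)}\,\mathbf 1_{\mathcal D}(m),
 \qquad\text{and put}\qquad\Lambda=\sum_{m\le M}\lambda(m).
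\]
For $\ell\in\mathcal D$ we have $\lambda(\ell)\le2h/\ell\le1/(2C)$. So
$\lambda(f)\le1/(2C)$ for every $f>1$. Since
$\lambda(fe)\le\lambda(f)\lambda(e)$ for all $f$ and $e$, it follows that
\begin{equation}\label{eq:small}
 \sum_{\substack{m\le M\\ f\mid m}}\lambda(m)\le\lambda(f)\Lambda
 \le\frac{\Lambda}{2C}\qquad(f>1).
\end{equation}

If $n\ge1$ is a sum of two squares, then $r_0(n)$ is the product of $a+1$ over
the prime powers $\ell^a\,\|\,n$ with $\ell\equiv1\pmod4$. Thus
\[
 r_0(n)^{k-1}\ge\prod_{\ell\mid n,\ \ell\in\mathcal D}h
 =\sum_{m\mid n,\ m\in\mathcal D}(h-1)^{\omega(m)}.
\]
Any $p,q\in\mathcal A$ satisfy $p^2+q^2\le x$, and so
\begin{equation}\label{eq:Nm}
 \mathcal M_k(x)\ge\sum_{\substack{m\le M\\ m\in\mathcal D}}
 (h-1)^{\omega(m)}N_m,\qquad
 N_m:=\#\{(p,q)\in\mathcal A^2:m\mid p^2+q^2\}.
\end{equation}

Let $m\le M$ lie in $\mathcal D$. Every prime in $\mathcal A$ is coprime to $m$.
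Hence $m\mid p^2+q^2$ if and only if $p\equiv\nu q\pmod m$ for one, necessarily
unique, of the $2^{\omega(m)}$ square roots $\nu$ of $-1$ modulo $m$. For each
$\nu$, orthogonality gives
\begin{equation}\label{eq:char}
 \#\{(p,q)\in\mathcal A^2:p\equiv\nu q\ (\mathrm{mod}\ m)\}
 =\frac1{\varphi(m)}\sum_{\chi\bmod m}\overline{\chi}(\nu)\,|S(\chi)|^2 .
\end{equation}
The principal character contributes $\Pi^2$ to the sum. For the others,
$S(\chi)$ is unchanged when $\chi$ is replaced by the primitive character that
induces it. Therefore
\[
 N_m\ge\frac{2^{\omega(m)}}{\varphi(m)}
 \Bigl(\Pi^2-\sum_{f\mid m,\ f>1}T(f)\Bigr).
\]
We insert this into \eqref{eq:Nm} and apply \eqref{eq:small} and \eqref{eq:T}:
\[
 \mathcal M_k(x)\ge\Lambda\Pi^2-\sum_{1<f\le M}T(f)
 \sum_{\substack{m\le M\\ f\mid m}}\lambda(m)\ge\tfrac12\Lambda\Pi^2 .
\]
Finally, $\sum_{\ell\le M}\lambda(\ell)=(h-1)\log\log x+O(1)$, so
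Lemma~\ref{lem:euler} with $B=2h$ gives $\Lambda\gg(\log x)^{h-1}$. As
$\Pi^2\gg x(\log x)^{-2}$, we conclude that
$\mathcal M_k(x)\gg x(\log x)^{h-3}$. This proves Proposition~\ref{prop:mixed},
and with it Theorem~\ref{thm:main}. \qed

\begin{rem}
Let $\mathcal P'$ be a set of primes with
$\#\{p\in\mathcal P':p\le y\}\ge\delta y/\log y$ for some $\delta>0$ and all
large $y$. Then Theorem~\ref{thm:main} also holds when $r_2(n)$ counts only the
pairs in $\mathcal P'\times\mathcal P'$, with constants depending on $k$ and
$\delta$. The upper bound is immediate. For the lower bound, replace
$\mathcal A$ by $\mathcal A\cap\mathcal P'$ in the argument above. The only
change is that $C$ now depends on $\delta$.
\end{rem}

\end{document}
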